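\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hor}{\mathtt{Hor}}
\newcommand{\Ver}{\mathtt{Ver}}
\newcommand{\Lft}{\mathtt{Left}}
\newcommand{\Btm}{\mathtt{Bottom}}

\title{A Short Proof of the Geometric Simulation Theorem\\ on Direct Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

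\begin{abstract}
Barbieri proved that if $H_1,H_2$ are infinite finitely generated groups, then each effectively closed action of a finitely generated group $G$ is a factor of the $G$-subaction of a subshift of finite type on $G\times H_1\times H_2$. His proof rests on the simulation theorem for effective $\ZZ$-subshifts and on Seward's theorem on translation-like actions. We give a short, self-contained proof which uses neither. Three rules for lines passing over and under one another force a $p$-adic hierarchy, the hierarchies for $p=3$ and $p=5$ together index the run of a Turing machine, and Busemann functions carry the construction to $H_1\times H_2$. The resulting factor map is moreover invariant under $H_1\times H_2$.
\end{abstract}

\section{Introduction}

A subshift of finite type (SFT) is specified by finitely many local rules, and an effectively closed system by a Turing machine. Simulation theorems say that local rules can do the work of the machine if they are given extra directions in which to compute. The first one is due to Hochman~\cite{Hoc}: an effectively closed $\ZZ^d$-action is a factor of a subaction of a $\ZZ^{d+2}$-SFT. Aubrun and Sablik~\cite{AS} and Durand, Romashchenko and Shen~\cite{DRS} showed that one extra direction suffices for effectively closed $\ZZ$-subshifts, and Barbieri and Sablik~\cite{BS} treated actions of arbitrary finitely generated groups using two extra copies of $\ZZ$.

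Barbieri~\cite[Theorem 3.1]{Bar} then replaced these two copies by any two infinite finitely generated groups. He codes the action in an effectively closed $\ZZ$-subshift, lifts it to a sofic $\ZZ^2$-subshift by~\cite{AS,DRS}, and draws this subshift on grids provided by Seward's solution of the geometric Burnside problem~\cite{Sew}. Most of the difficulty lies in the two quoted theorems. The first requires either nested computation zones with a communication scheme between them, or a tile set which simulates itself. Barbieri, Sablik and Salo later found simulation theorems which rely on paradoxical decompositions instead~\cite{BSS1,BSS2}, but these need a non-amenable factor.

The aim of this note is to prove Barbieri's theorem from scratch, in the following slightly stronger form.

\begin{maintheorem}
Let $G,H_1,H_2$ be finitely generated groups with $H_1,H_2$ infinite, and let $(X,T)$ be an effectively closed $G$-dynamical system. There are a $(G\times H_1\times H_2)$-SFT $Z$ and a continuous surjection $\varphi\colon Z\to X$ such that
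\[\varphi\circ\sigma^{(g,h_1,h_2)}=T^g\circ\varphi\quad\text{for all }(g,h_1,h_2)\in G\times H_1\times H_2.\]
In particular, the $G$-subaction of $Z$ is an extension of $(X,T)$.
\end{maintheorem}

The last sentence is the statement in~\cite{Bar}. Beyond the definitions, our proof uses only the Chinese remainder theorem and textbook facts about Turing machines.

The plan is to store one run of one machine, and to write the content of tape cell $m$ at time $n$ on all the rows and columns whose index has $3$-adic valuation $m$ and $5$-adic valuation $n$. The run can then be checked at the crossings of rows with columns. Indexing a tiling by two valuations is an idea of Aanderaa and Lewis~\cite{AL}, explained in~\cite[Section 4]{JV} and used by Greenfeld and Tao in their decorated Sudoku puzzles~\cite{GT}. We observe that it preserves the input of the machine, in a form which neighbouring cosets can compare symbol by symbol.

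Two further ingredients make the proof short. The first is a set of three rules, defining what we call a \emph{weave}, which marks the required crossings. The hierarchy is forced by deleting lines and transposing, and the whole argument is the proof of Lemma~\ref{lem:step}. The induction is in the tradition of Robinson~\cite{Rob}, and the lines are labelled by last non-zero digits as in~\cite{AL,GT}, but we have not seen these rules elsewhere. The second is the remark that the paths which form the grids may be one-sided and may merge. A Busemann function then does the job of Seward's theorem. Drawing grids with arrows is Jeandel's technique~\cite{Jea}, one-sided grids appear in~\cite{BSS1}, and we link the cosets along $G$ in the same way as~\cite{BS,Bar}.

In~\cite{Bar}, invariance under $H_1\times H_2$ is obtained for expansive systems by adding further rules. Here it comes for free for all systems. As a result, the applications to sofic subshifts and to strongly aperiodic SFTs take only a few lines each; they are given in Section~\ref{sec:consequences}.

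\section{Preliminaries}

We write $\NN=\{0,1,2,\dots\}$. A \emph{$G$-dynamical system} $(X,T)$ is a left action $(T^g)_{g\in G}$ by homeomorphisms of a compact space $X$. A \emph{factor map} is a continuous equivariant surjection, and its domain is called an \emph{extension} of its image. For a binary word $w$, let $[w]\subset\{0,1\}^{\NN}$ be the set of sequences with prefix $w$.

\begin{definition}
Let $S$ be a finite generating set of $G$ with $1_G\in S$, and let $X\subset\{0,1\}^{\NN}$ be closed. A $G$-dynamical system $(X,T)$ is \emph{effectively closed} if the set of triples $(s,v,w)$, with $s\in S$ and $v,w$ binary words, such that $[v]\cap T^s([w]\cap X)=\emptyset$ is recursively enumerable.
\end{definition}

Requiring $1_G\in S$ loses no generality. Indeed, the triples with $w$ empty enumerate the cylinders which miss $X$, and $[v]\cap[w]$ is either empty or a cylinder.

For a group $\Gamma$ and a finite alphabet $\mathcal A$, the \emph{shift} on $\mathcal A^\Gamma$ is given by $(\sigma^\gamma z)(\delta)=z(\gamma^{-1}\delta)$. A \emph{subshift} is a closed invariant subset of $\mathcal A^\Gamma$. It is an \emph{SFT} if there are a finite set $F\subset\Gamma$ and a set $\mathcal L\subset\mathcal A^F$ such that it consists of the $z$ with $(z(\gamma f))_{f\in F}\in\mathcal L$ for all $\gamma\in\Gamma$. It is \emph{sofic} if it is a factor of an SFT, and \emph{strongly aperiodic} if the shift acts freely on it. The \emph{subaction} of a subgroup is the restriction of the action to that subgroup.

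\section{Simulation with two weaves}

This section contains the whole proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $G,H_1,H_2$ be finitely generated groups with $H_1,H_2$ infinite, and let $(X,T)$ be an effectively closed $G$-dynamical system. There are a $(G\times H_1\times H_2)$-SFT $Z$ and a continuous surjection $\varphi\colon Z\to X$ such that
\[\varphi\circ\sigma^{(g,h_1,h_2)}=T^g\circ\varphi\quad\text{for all }(g,h_1,h_2)\in G\times H_1\times H_2.\]
In particular, the $G$-subaction of $Z$ is an extension of $(X,T)$.
\end{theorem}

In Section~\ref{sec:tiles} we describe $(X,T)$ by tilings of $\NN^2$ with boundary conditions. Section~\ref{sec:weave} introduces weaves, which let us impose such conditions in a shift-invariant way. Section~\ref{sec:paths} provides the paths in $H_1$ and $H_2$ along which the weaves are drawn. In Section~\ref{sec:proof} we list the rules of $Z$ and check that they work.

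\subsection{Encoding the action in tilings of the quarter plane}\label{sec:tiles}

Given a finite set $A$ of \emph{tiles}, relations $\Hor,\Ver\subset A^2$ and subsets $\Lft,\Btm\subset A$, a \emph{tiling} is a map $\tau\colon\NN^2\to A$ such that, for all $m,n\in\NN$,
\begin{align*}
(\tau(m,n),\tau(m+1,n))&\in\Hor, & \tau(0,n)&\in\Lft,\\
(\tau(m,n),\tau(m,n+1))&\in\Ver, & \tau(m,0)&\in\Btm.
\end{align*}
The next lemma is the classical encoding of a Turing machine by tiles, which goes back to Wang and B\"uchi (see~\cite{JV}).

\begin{lemma}\label{lem:tiles}
There are such data, and maps $\pi_s\colon A\to\{0,1\}$ for $s\in S$, with the following property. For each tiling $\tau$ there is a unique $x\in X$, called its \emph{input}, such that
\[\pi_s(\tau(m,n))=(T^sx)_m\quad\text{for all }s\in S\text{ and }m,n\in\NN,\]
and each $x\in X$ is the input of some tiling.
\end{lemma}

\begin{proof}
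Call a tuple $y=(y^s)_{s\in S}$ of binary sequences \emph{good} if it equals $(T^sx)_{s\in S}$ for some $x\in X$, necessarily $x=y^{1_G}$. As $X$ is closed and each $T^s$ is continuous, $y$ fails to be good if and only if $[v]\cap T^s([w]\cap X)=\emptyset$ for some $s\in S$, some prefix $v$ of $y^s$ and some prefix $w$ of $y^{1_G}$. So there is a deterministic Turing machine which, given $y$ on a read-only track of its single one-sided tape, halts if and only if $y$ is not good. It starts on cell $0$ with a blank work track, and never tries to leave the tape.

Let $\Sigma$ be the finite set of possible contents of a cell: a letter of $\{0,1\}^S$, a work symbol, and either a state or nothing according to whether the head is present. Imagine a fixed symbol $\#\notin\Sigma$ to the left of cell $0$. The next content of a cell is a function $\Phi(c_-,c,c_+)$ of its content $c$ and the contents $c_-,c_+$ of its neighbours.

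Let $A$ be the set of triples $(c_-,c,c_+)\in(\Sigma\cup\{\#\})\times\Sigma\times\Sigma$ in which $c$ does not carry the halting state, and let $\pi_s$ read the $s$th input bit of $c$. Let $\Hor$ consist of the pairs $((c_-,c,c_+),(c,c_+,c'))$, and $\Ver$ of the pairs $(t,t')$ such that the middle entry of $t'$ is $\Phi(t)$. Let $\Lft$ consist of the triples with $c_-=\#$. Let $\Btm$ consist of the triples in which $c$ has a blank work symbol, and carries the initial state if $c_-=\#$ and no state otherwise. The tilings are then exactly the space-time diagrams of the runs which never halt, read through a window of width three. These are the runs on good tuples.
\end{proof}

\subsection{Forcing a Toeplitz hierarchy with a weave}\label{sec:weave}

Fix $p\in\{3,5\}$, and let $I,J$ be ordered like $\NN$ or $\ZZ$. The elements of $I\times J$ are \emph{cells}. A \emph{line} is a column $\{i\}\times J$ or a row $I\times\{j\}$, read in increasing order.

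\begin{definition}\label{def:weave}
A \emph{$p$-weave} on $I\times J$ assigns a \emph{label} in $\ZZ/p\ZZ$ to each line and a \emph{digit} in $\ZZ/p\ZZ$ to each cell, and declares that at each cell one of the two lines passes \emph{under} and the other \emph{over}. A cell with a non-zero digit is a \emph{knot}. Every line must obey three rules.
\begin{enumerate}
\item[(W1)] From one cell where it passes under to the next such cell, the digit increases by $1$.
\item[(W2)] Whenever it passes over a knot, the digit of the knot equals its label.
\item[(W3)] If it passes over $p$ knots, it passes under somewhere between the first and the last.
\end{enumerate}
A knot is a \emph{column knot} or a \emph{row knot} according to which line passes under.
\end{definition}

\begin{example}\label{ex:standard}
Let $D=\ZZ+\frac12$; we use half-integers only to avoid $0$. As $p$ is odd, elements of $D$ can be reduced modulo $p$, and the sets $p^nD$ are nested arithmetic progressions of difference $p^n$ with empty intersection. For $i\in D$ let $\nu(i)=\nu_p(i)$ be the largest $n$ with $i\in p^nD$. The \emph{standard $p$-weave} on $D\times D$ is defined as follows (see Figure~\ref{fig:weave}). Column $i$ and row $i$ have label $i/p^{\nu(i)}$. At the cell $(i,j)$,
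\begin{itemize}
\item if $\nu(i)\le\nu(j)$, the column passes under and the digit is $j/p^{\nu(i)}$;
\item if $\nu(i)>\nu(j)$, the row passes under and the digit is $i/p^{\nu(j)+1}$.
\end{itemize}
Consequently,
\begin{equation}\label{eq:knots}
(i,j)\text{ is a column knot}\iff\nu(i)=\nu(j),\qquad (i,j)\text{ is a row knot}\iff\nu(i)=\nu(j)+1.
\end{equation}
Let $k=\nu(i)$ for column $i$, and $k=\nu(j)+1$ for row $j$. The line passes under exactly at the positions $t\in p^kD$, with digit $t/p^k$, which gives (W1). It passes over knots exactly at the positions of valuation $k-1$, and there the digit is its label, which gives (W2). At most $p-1$ such positions lie between consecutive elements of $p^kD$, which gives (W3).
\end{example}

\begin{figure}[ht]
\[
\begin{array}{c|ccccccccc}
1&1&\boxed{2}&1&1&\boxed{0}&1&1&\boxed{1}&1\\
1&0&1&0&0&\boxed{2}&0&0&1&0\\
2&2&\boxed{2}&2&2&\boxed{0}&2&2&\boxed{1}&2\\
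1&1&\boxed{2}&1&1&\boxed{0}&1&1&\boxed{1}&1\\
2&0&0&0&0&2&0&0&0&0\\
2&2&\boxed{2}&2&2&\boxed{0}&2&2&\boxed{1}&2\\
1&1&\boxed{2}&1&1&\boxed{0}&1&1&\boxed{1}&1\\
2&0&2&0&0&\boxed{2}&0&0&2&0\\
2&2&\boxed{2}&2&2&\boxed{0}&2&2&\boxed{1}&2\\ \hline
 &2&2&1&2&2&1&2&1&1
\end{array}
\]
\caption{The standard $3$-weave on $\{\frac12,\frac32,\dots,\frac{17}2\}^2$, with labels in the margins. The row passes under at the boxed digits, and the column at the others.}
\label{fig:weave}
\end{figure}

We now show that the first level of this hierarchy forces all the others. Congruences are modulo $p$. A $p$-weave on $\NN^2$ has \emph{phase} $\alpha\in\{1,\dots,p\}$ if every column $i\not\equiv\alpha$ passes under at all of its cells and has label $i-\alpha$.

The phase is unique, and is determined by the labels of the first $p$ columns. Indeed, since $p\ge3$, for any two candidates $\alpha,\alpha'$ there is $i<p$ congruent to neither, and its label gives $i-\alpha\equiv i-\alpha'$.

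\begin{lemma}\label{lem:step}
Let $W$ be a $p$-weave on $\NN^2$ with phase $\alpha$. Form $W'$ by keeping only the columns in $\alpha+p\NN$, renumbering them $0,1,2,\dots$, and exchanging the roles of rows and columns. Then $W'$ is a $p$-weave with a phase $\beta$, and every cell $(i,j)$ of $W$ with $i\not\equiv\alpha$ and $j\not\equiv\beta$ is a column knot.
\end{lemma}

\begin{proof}
Apart possibly from its first cell, a row loses only cells where it passes over. This preserves (W1)--(W3), so $W'$ is a weave.

Let $i\not\equiv\alpha$. By (W1) there is $\beta_i\in\{1,\dots,p\}$ such that the digit at $(i,j)$ is $j-\beta_i$ for all $j$. By (W2), every row $j\not\equiv\beta_i$ has label $j-\beta_i$. As in the uniqueness of the phase, it follows that $\beta_i=\beta$ does not depend on $i$. This proves the statement about knots.

Finally let $j\not\equiv\beta$ and $i\in\alpha+p\NN$. Row $j$ passes over knots at the $p$ columns $i-1$ and $i+1,\dots,i+p-1$. By (W3), it passes under at column $i$. Thus $W'$ has phase $\beta$.
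\end{proof}

\begin{proposition}\label{prop:levels}
To each $p$-weave on $\NN^2$ with a phase $\alpha$ one can assign infinite arithmetic progressions $C_n,R_n\subset\NN$ of difference $p^{n+1}$, for $n\in\NN$, such that:
\begin{enumerate}
\item the cells of $C_n\times R_n$ are column knots, and those of $C_{n+1}\times R_n$ are row knots;
\item no element of $C_0$ is congruent to $\alpha$;
\item each $C_n$ is determined by finitely many column labels, and each $R_n$ by finitely many row labels.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:step} repeatedly. It thins out the columns and the rows of the original weave in turn. After $2n$ steps the surviving columns and rows form progressions $I_n$ and $J_n$ of difference $p^n$. Put
\[C_n=I_{n+1}+p^n\subset I_n\setminus I_{n+1},\qquad R_n=J_{n+1}+p^n\subset J_n\setminus J_{n+1}.\]
When the lines of $I_n$ are renumbered, those of $C_n$ get numbers congruent to the phase plus one, and likewise for $R_n$ in $J_n$. So the lemma applied to $I_n\times J_n$ gives column knots on $C_n\times R_n$. Applied to the transpose of $I_{n+1}\times J_n$, it gives row knots on $C_{n+1}\times R_n$. Item (2) holds since $C_0=\alpha+1+p\NN$. Item (3) holds since $I_{n+1}$ is determined by $I_n$ and the labels of its first $p$ columns, and likewise for $J_{n+1}$.
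\end{proof}

\begin{remark}\label{rem:states}
Rules (W1) and (W3) become nearest neighbour rules if each line carries a \emph{state} $(d,k)\in\ZZ/p\ZZ\times\{0,\dots,p-1\}$. A line which enters a cell in state $(d,k)$ leaves it
\begin{itemize}
\item in state $(d+1,0)$ if it passes under, which is allowed only if the digit is $d+1$;
\item in state $(d,k+1)$ if it passes over a knot, which is allowed only if $k<p-1$;
\item in state $(d,k)$ otherwise.
\end{itemize}
A line that can be given such states satisfies (W1) and (W3). The standard weave has such states: let $d$ be the digit at the last cell where the line passed under, and let $k$ be the number of knots it has passed over since.
\end{remark}

\subsection{Finding quarter planes in $H_1\times H_2$}\label{sec:paths}

Fix finite symmetric generating sets $S_1,S_2$ of $H_1,H_2$. If we choose an arrow $h\mapsto h^+\in hS_k$ at every element of $H_k$, for $k=1,2$, then following the arrows from a point of $H_1\times H_2$ defines a map $\NN^2\to H_1\times H_2$. We shall put no constraint on the arrows, and this map need not be injective. All we need is one choice of arrows along which the standard weave can be pulled back.

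\begin{lemma}\label{lem:height}
Let $H$ be an infinite group with a finite symmetric generating set $S_H$. There is a map $\ell\colon H\to D$ such that every $h\in H$ has a neighbour $h^+\in hS_H$ with $\ell(h^+)=\ell(h)+1$.
\end{lemma}

\begin{proof}
Let $d$ be the distance in the Cayley graph with edges $\{h,hs\}$. Take distinct elements $g_n\in H$ and set $\ell_n(h)=\frac12+d(1_H,g_n)-d(h,g_n)$. For each $h$ these numbers take finitely many values, so along a subsequence $\ell_n$ converges pointwise to some $\ell\colon H\to D$. Given $h$, choose $n$ such that $g_n\ne h$ and $\ell_n=\ell$ on $\{h\}\cup hS_H$. Let $h^+$ be the vertex after $h$ on a geodesic from $h$ to $g_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We regard $h_1\in H_1$ as a column, $h_2\in H_2$ as a row and $(h_1,h_2)$ as a cell. A configuration of $Z$ consists of the following layers, where $p$ ranges over $\{3,5\}$. Each layer is a function of $(g,h_1,h_2)$ which depends only on the coordinates shown.
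\begin{center}
\begin{tabular}{l|l}
Coordinates & Data\\ \hline
$h_1$ & an arrow in $S_1$; for each $p$, a column label and a residue $\rho_p(h_1)\in\ZZ/p\ZZ$\\
$h_2$ & an arrow in $S_2$; for each $p$, a row label\\
$(h_1,h_2)$ & for each $p$, a digit, the line passing under, and the two entering states\\
$(g,h_1)$ & a tile $a(g,h_1)\in A$\\
$(g,h_2)$ & a tile $b(g,h_2)\in A$
\end{tabular}
\end{center}
Independence of a coordinate is a local rule: the layer must not change when that coordinate is multiplied on the right by a generator. Write $h_k^+$ for $h_k$ multiplied on the right by its arrow. We impose the following rules for all $(g,h_1,h_2)$ and both values of $p$, writing $a=a(g,h_1)$ and $b=b(g,h_2)$.
\begin{enumerate}
\item[(Z1)] The cell $(h_1,h_2)$ satisfies (W2), and both lines make an allowed move there in the sense of Remark~\ref{rem:states}. The row leaves in the state in which it enters $(h_1^+,h_2)$, and the column leaves in the state in which it enters $(h_1,h_2^+)$.
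\item[(Z2)] $\rho_p(h_1^+)=\rho_p(h_1)+1$. If $\rho_p(h_1)\neq0$, then column $h_1$ has label $\rho_p(h_1)$ and passes under at $(h_1,h_2)$.
\item[(Z3)] According to the type of the cell $(h_1,h_2)$, the tiles satisfy:
\begin{center}
\begin{tabular}{c|c|c}
for $p=3$ & for $p=5$ & condition\\ \hline
column knot & column knot & $b=a$\\
row knot & column knot & $(b,a)\in\Hor$\\
column knot & row knot & $(b,a)\in\Ver$
\end{tabular}
\end{center}
\item[(Z4)] If $\rho_3(h_1)\ne0$ then $a\in\Lft$. If $\rho_5(h_1)\neq0$ then $a\in\Btm$.
\item[(Z5)] $\pi_s(a(g,h_1))=\pi_{1_G}(a(gs^{-1},h_1))$ for every $s\in S$.
\end{enumerate}
Each rule inspects only $(g,h_1,h_2)$ and its right multiples by generators and their inverses, so $Z$ is an SFT.

Let $z\in Z$ and fix a base point $(h_1,h_2)$. Define paths by $\xi_0=h_1$, $\xi_{i+1}=\xi_i^+$ and $\eta_0=h_2$, $\eta_{j+1}=\eta_j^+$. By (Z1), reading $z$ at the cells $(\xi_i,\eta_j)$ gives a $3$-weave and a $5$-weave on $\NN^2$. By (Z2), the $p$-weave has a phase $\alpha$, and $\rho_p(\xi_i)=i-\alpha$. Let $C_n^p,R_n^p$ be its progressions from Proposition~\ref{prop:levels}, and put
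\[C_{m,n}=C^3_m\cap C^5_n,\qquad R_{m,n}=R^3_m\cap R^5_n.\]
These sets are non-empty by the Chinese remainder theorem.

\begin{claim}\label{cl:decode}
For each $g\in G$ there is a tiling $\tau_g$ such that
\[a(g,\xi_i)=\tau_g(m,n)=b(g,\eta_j)\quad\text{whenever }i\in C_{m,n}\text{ and }j\in R_{m,n}.\]
It does not depend on the base point.
\end{claim}

\begin{proof}
Every cell of $C_{m,n}\times R_{m,n}$ is a column knot in both weaves. By (Z3), all the tiles in the statement are therefore equal, and this defines $\tau_g(m,n)$. The cells of $C_{m+1,n}\times R_{m,n}$ and of $C_{m,n+1}\times R_{m,n}$ fall under the second and third cases of (Z3) respectively, which gives the relations $\Hor$ and $\Ver$. The two boundary conditions follow from (Z4), since $\rho_p(\xi_i)\ne0$ for $i\in C^p_0$.

The path $(\xi_i)$ and its column labels do not depend on $h_2$. By Proposition~\ref{prop:levels}(3), neither does $C_{m,n}$, and hence neither does $\tau_g(m,n)=a(g,\xi_i)$. In the same way $\tau_g(m,n)=b(g,\eta_j)$ does not depend on $h_1$.
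\end{proof}

Let $x_g(z)\in X$ be the input of $\tau_g$, and define $\varphi(z)=x_{1_G}(z)$.

\begin{claim}
The map $\varphi$ is continuous, and $\varphi\circ\sigma^{(g,h_1,h_2)}=T^g\circ\varphi$.
\end{claim}

\begin{proof}
Take the identity as base point and let $i=\min C_{m,0}$. Then $\varphi(z)_m=\pi_{1_G}(a(1_G,\xi_i))$. By Proposition~\ref{prop:levels}(3), this bit is determined by finitely many coordinates of $z$, so $\varphi$ is continuous. Rule (Z5) at $(1_G,\xi_i)$ says that $T^s\varphi(z)$ and $x_{s^{-1}}(z)$ have the same $m$th bit. As $m$ is arbitrary, $T^s\varphi(z)=x_{s^{-1}}(z)$.

Decoding $\sigma^{(g,h_1,h_2)}z$ from the identity amounts to decoding $z$ from the base point $(h_1^{-1},h_2^{-1})$ with $g^{-1}$ in place of $1_G$. By Claim~\ref{cl:decode}, $\varphi(\sigma^{(g,h_1,h_2)}z)=x_{g^{-1}}(z)$. The required identity thus holds on $S\times H_1\times H_2$, which generates the group.
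\end{proof}

\begin{claim}
The map $\varphi$ is surjective.
\end{claim}

\begin{proof}
Let $x\in X$, and for each $g\in G$ choose a tiling $\theta_g$ with input $T^{g^{-1}}x$. Choose maps $\ell_k\colon H_k\to D$ and arrows as in Lemma~\ref{lem:height}. For $(h_1,h_2)\in H_1\times H_2$ write $(t_1,t_2)=(\ell_1(h_1),\ell_2(h_2))$. For each $p$, give the cell $(h_1,h_2)$ and its two lines the data of the cell $(t_1,t_2)$ and its two lines in the standard $p$-weave, states included. Put
\[\rho_p(h_1)=t_1\bmod p,\qquad a(g,h_1)=\theta_g(\nu_3(t_1),\nu_5(t_1)),\qquad b(g,h_2)=\theta_g(\nu_3(t_2),\nu_5(t_2)).\]
Rule (Z1) holds because the arrows increase $\ell_1$ and $\ell_2$ by $1$. Rules (Z2) and (Z4) hold because, in addition, $\rho_p(h_1)\ne0$ means that $\nu_p(t_1)=0$. Rule (Z3) follows from~\eqref{eq:knots}. Both sides of (Z5) equal the bit of $T^{sg^{-1}}x$ in position $\nu_3(t_1)$. So we have defined a point $z\in Z$.

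Decode $z$ from any base point. For $i\in C_0^p$ we have $\rho_p(\xi_i)\neq0$, so $\nu_p(\ell_1(\xi_i))=0$. By~\eqref{eq:knots}, Proposition~\ref{prop:levels}(1) and induction on $n$, we get $\nu_p(\ell_1(\xi_i))=n=\nu_p(\ell_2(\eta_j))$ for all $i\in C^p_n$ and $j\in R^p_n$. Hence $\tau_g=\theta_g$ for every $g$, and $\varphi(z)=x$.
\end{proof}

The three claims prove Theorem~\ref{thm:main}.

\section{Consequences and remarks}\label{sec:consequences}

We indicate how the two main applications in~\cite{Bar} follow from the invariance of $\varphi$ under $H_1\times H_2$.

\subsection{Expansive actions}

\begin{corollary}
Let $G,H_1,H_2$ be as in Theorem~\ref{thm:main}, and let $Y$ be a $G$-subshift which is topologically conjugate to an effectively closed system. Then the configurations $(g,h_1,h_2)\mapsto y(g)$, for $y\in Y$, form a sofic $(G\times H_1\times H_2)$-subshift.
\end{corollary}

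\begin{proof}
This subshift is conjugate to $Y$ with $H_1\times H_2$ acting trivially. By Theorem~\ref{thm:main}, it is a factor of an SFT.
\end{proof}

When $G$ is recursively presented, the hypothesis holds for every subshift defined by a recursively enumerable list of forbidden patterns (see~\cite{BSS1}), so this recovers~\cite[Theorem 4.2]{Bar}. Note that we still use two extra directions. The theorem of~\cite{AS,DRS}, which uses only one, is bypassed here and not reproved.

\subsection{Strongly aperiodic SFTs on products of three groups}

The next result is~\cite[Theorem 4.5]{Bar}. Its original proof needs a strongly aperiodic effective subshift on each factor, which is obtained from the Lov\'asz local lemma. We can use a free action which is not expansive, and there is a standard elementary one.

\begin{corollary}
If $G_1,G_2,G_3$ are infinite finitely generated groups with decidable word problem, then there is a non-empty strongly aperiodic SFT on $G_1\times G_2\times G_3$.
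\end{corollary}

\begin{proof}
Let $G$ be one of the three groups. Let $X$ be the set of maps $c\colon(G\setminus\{1_G\})\times G\to\{0,1,2\}$ such that $c(k,g)\neq c(k,gk)$ for all $k,g$, with the action $(T^hc)(k,g)=c(k,h^{-1}g)$. For each $k$, the graph with edges $\{g,gk\}$ has degree at most two and is therefore $3$-colourable, so $X\neq\emptyset$. The action is free, because $T^kc=c$ with $k\neq1_G$ would give $c(k,k)=c(k,1_G)$.

Use the word problem to enumerate the coordinates, and write each colour with two bits. Then $X$ is a subset of $\{0,1\}^\NN$ defined by a computable list of finite constraints, and each generator permutes the coordinates computably. By compactness, $(X,T)$ is effectively closed.

Apply Theorem~\ref{thm:main} to this action of each $G_i$, with the other two groups as $H_1,H_2$. This gives non-empty SFTs $Z_i$ and maps $\varphi_i$. If $(g_1,g_2,g_3)$ fixes a point $(z_1,z_2,z_3)$ of the SFT $Z_1\times Z_2\times Z_3$, then $g_i$ fixes $\varphi_i(z_i)$, so $g_i=1_{G_i}$ for every $i$.
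\end{proof}

The results of~\cite{Bar} on the Grigorchuk group and other branch groups follow from this corollary by the commensurability argument given there.

\end{document}
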